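\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\begin{document}

\title[Fractional Commutators and Arbitrary Weights]
{Commutators with Fractional Integral Operators for Arbitrary Pairs of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

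\begin{abstract}
Holmes, Rahm and Spencer characterized the boundedness of
$[b,I_\alpha]:L^p(\mu^p)\to L^q(\lambda^q)$ when $\mu,\lambda\in A_{p,q}$ and
$1/p-1/q=\alpha/n$. We remove both hypotheses. For all $1<p<q<\infty$ and every pair
of measures, the norm of the commutator is comparable to an explicit oscillation
constant, and also to the norm of the positive operator obtained by taking the modulus
of its kernel. This holds for iterated commutators with distinct complex symbols as
well. For a single symbol we characterize the positive operator for all measures and
all $1<p,q<\infty$. When $q\le p$ and the symbol is real, we show that it remains
comparable to the commutator for $A_\infty$ weights, but not for general weights.
We also disprove Cruz-Uribe's strong type testing conjecture for commutators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

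For $0<\alpha<n$, the fractional integral operator on $\R^n$ is
\[
I_\alpha f(x):=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy .
\]
Its kernel is positive, and its two-weight theory has long been understood: Sawyer
\cite{Saw} showed that for $p\le q$ it suffices to test the operator and its adjoint on
indicators of cubes. The commutator $[b,I_\alpha]$, introduced by Chanillo \cite{Cha},
has a kernel that changes sign, and its two-weight theory is much less complete.

Building on the work of Bloom \cite{Blo} and of Holmes, Lacey and Wick \cite{HLW} on
singular integrals, Holmes, Rahm and Spencer \cite{HRS} proved that
\begin{equation}\label{E:HRS}
\|[b,I_\alpha]:L^p(\mu^p)\to L^q(\lambda^q)\|\simeq\|b\|_{\BMO(\mu\lambda^{-1})}
\quad\text{if }\mu,\lambda\in A_{p,q},\ \ \frac1p-\frac1q=\frac\alpha n,
\end{equation}
with constants that depend on the weights. Accomazzo, Mart\'inez-Perales and
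Rivera-R\'ios \cite{AMR} made the upper bound quantitative and treated iterated
commutators, and Cardenas and Isralowitz \cite{CI} treated matrix weights. For singular
integrals, general pairs of exponents were studied in \cite{Hyt}, and with Muckenhoupt
weights in \cite{HOS,HLS}. Outside the Muckenhoupt classes there are sufficient bump
conditions and weaker necessary conditions; see \cite{CM,CI,WW}. Cruz-Uribe
\cite[Section 5]{Cru} conjectured that Sawyer's testing theorem extends to
$[b,I_\alpha]$ for $b\in\BMO$. He also asked what the boundedness of $[b,I_\alpha]$ for
a general pair of weights says about $b$; a recent partial answer is in \cite{WZ}.

We shall work with arbitrary measures $\sigma,\omega$ on $\R^n$. Let $m\ge1$, let
$b_1,\dots,b_m:\R^n\to\C$ be Borel functions, and put
\[
s:=n-\alpha,\qquad \Delta(x,y):=\prod_{i=1}^m\big(b_i(x)-b_i(y)\big),\qquad
K(x,y):=\frac{\Delta(x,y)}{|x-y|^{s}},
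\]
with $K(x,x):=0$. This is the kernel of $[b_1,[\dots,[b_m,I_\alpha]\dots]]$. Let $N$ be
the least constant such that
\[
\Big|\iint K(x,y)f(y)g(x)\,d\sigma(y)\,d\omega(x)\Big|
\le N\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}
\]
for all $f\in L^p(\sigma)$ and $g\in L^{q'}(\omega)$ for which the integral converges
absolutely. Let $N^+$ be the norm from $L^p(\sigma)$ to $L^q(\omega)$ of the
\emph{positive commutator} $f\mapsto\int|K(\cdot,y)|f(y)\,d\sigma(y)$. Clearly
$N\le N^+$. If $N^+<\infty$, the commutator is given by an absolutely convergent
integral on all of $L^p(\sigma)$, and $N$ is its operator norm. The spaces in
\eqref{E:HRS} correspond to $d\sigma=\mu^{-p'}dx$ and $d\omega=\lambda^q\,dx$.

For a cube $Q$ with center $x_Q$ and side length $\ell(Q)$, let
$k_Q(y):=(\ell(Q)+|y-x_Q|)^{-s}$, and define
\begin{align*}
\B&:=\sup_Q\bigg(\int_Q\Big(\int_{\R^n}|\Delta(x,y)|^{p'}k_Q(y)^{p'}d\sigma(y)
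\Big)^{q/p'}d\omega(x)\bigg)^{1/q},\\
\B^*&:=\sup_Q\bigg(\int_Q\Big(\int_{\R^n}|\Delta(x,y)|^{q}k_Q(x)^{q}\,d\omega(x)
\Big)^{p'/q}d\sigma(y)\bigg)^{1/p'}.
\end{align*}
The first theorem makes no assumption on the weights or the symbols, and does not tie
$p$ and $q$ to $\alpha$.

\begin{thm}\label{T:main}
Let $1<p<q<\infty$ and let $\sigma,\omega$ be any sigma-finite Borel measures on
$\R^n$. Then
\[
N\simeq N^+\simeq \B+\B^*,
\]
with constants depending only on $n,\alpha,m,p,q$.
\end{thm}

This answers the question of Cruz-Uribe when $p<q$. Under the hypotheses of
\eqref{E:HRS}, a comparison of the two results shows that $\B+\B^*$ is equivalent to the
weighted $\BMO$ norm. With $\Delta$ replaced by $1$, the constants $\B,\B^*$ become the
tail conditions of Gabidzashvili and Kokilashvili \cite{GK} for $I_\alpha$ itself.

It is natural to want the same for all exponents. From now on in this introduction,
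$b_1=\dots=b_m=b$. For the positive commutator we obtain a complete answer. Given a
dyadic grid $\D$ and $Q\in\D$, let $\wh Q:=Q\times[0,\ell(Q))$. We regard $\sigma$ and
$\omega$ as measures on $\R^n\times\{0\}$. In Section 2 we construct measures
$\omega_b,\sigma_b$ on $\R^{n+1}$ with
\begin{equation}\label{E:oscmeas}
\omega_b(\wh Q)=\inf_{c\in\C}\int_Q|b-c|^{mq}\,d\omega,\qquad
\sigma_b(\wh Q)=\inf_{c\in\C}\int_Q|b-c|^{mp'}d\sigma\qquad(Q\in\D).
\end{equation}
We also put
\[
\kappa_Q:=\ell(Q)^{-s},\qquad
w_Q:=\frac1{\sigma(Q)\omega(Q)}\iint_{Q\times Q}|b(x)-b(y)|^m\,d\sigma(y)\,d\omega(x).
\]
The constant $\cT_\D(\tau;u,v)$ below is written out in \eqref{E:T}. It is a Sawyer
testing constant if $p\le q$, and a sum of norms of Wolff potentials if $q<p$.

\begin{thm}\label{T:pos}
Let $1<p,q<\infty$, let $\sigma,\omega$ be nonzero locally finite Borel measures, and
let $b$ be complex valued. If $N^+<\infty$, then
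$b\in L^{mq}_{\rm loc}(\omega)\cap L^{mp'}_{\rm loc}(\sigma)$. For every $b$ in this
class,
\[
N^+\simeq\sum_{\D}\Big(\cT_\D(\kappa w;\sigma,\omega)+\cT_\D(\kappa;\sigma,\omega_b)
+\cT_\D(\kappa;\sigma_b,\omega)\Big),
\]
where the sum is over the $3^n$ grids \eqref{E:grids} and the constants depend only on
$n,\alpha,m,p,q$.
\end{thm}

If $b$ is real and $m$ is even, the commutator is itself the positive commutator. The
next theorem shows that Theorem \ref{T:pos} also characterizes commutators of odd order
under an $A_\infty$ hypothesis. The two weights need not be related in any way.

\begin{thm}\label{T:Ainf}
Let $1<p,q<\infty$, let $\sigma,\omega\in A_\infty$, and let $b$ be real valued. Then
$N\simeq N^+$, with constants depending only on $n,\alpha,m,p,q$ and the $A_\infty$
constants of the weights.
\end{thm}

Finally, the range of exponents in Theorem \ref{T:main} is the largest possible, and
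testing on indicators does not characterize boundedness for any pair of exponents. As in
\cite{Cru}, the weights in the next statement are allowed to vanish.

\begin{thm}\label{T:ex}
Let $n\ge1$, $0<\alpha<n$, $m\ge1$ and $1<p,q<\infty$.
\begin{enumerate}
\item[(a)] If $q\le p$ and $m$ is odd, there are weights $\sigma,\omega$ and a real
$b\in L^\infty$ with $N<\infty$ and $N^+=\infty$.
\item[(b)] There are weights $\sigma,\omega$ and a real $b\in L^\infty$ such that
$N=\infty$, although for all Borel sets $E$,
\[
\Big\|\int_E|K(\cdot,y)|\,d\sigma(y)\Big\|_{L^q(\omega)}\lesssim\sigma(E)^{1/p},\qquad
\Big\|\int_E|K(x,\cdot)|\,d\omega(x)\Big\|_{L^{p'}(\sigma)}\lesssim\omega(E)^{1/q'}.
\]
\end{enumerate}
\end{thm}

Part (b) disproves the strong type testing conjecture of \cite{Cru}, in both its local
and its global form.

We do not characterize $N$ when $q\le p$, the kernel changes sign, and the measures are
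arbitrary. That case contains the two-weight problem for the Hilbert transform: take
$n=3$, $\alpha=m=1$, $b(x)=x_1$, and measures carried by the first coordinate axis.

Several of our tools have precedents. Lemma \ref{L:sep} is a version for cubes of the
Christ--Kiselev lemma \cite{CK}. Absorbing the error made by freezing the kernel, and
testing with random signs, are devices used by Hyt\"onen \cite{Hyt}. The median tests in
Section 7 come from \cite{LOR}. The work closest in method is the recent paper of Wu
\cite{Wu} on mixed commutators of Riesz transforms on unweighted $L^p$. He uses the
finite rank of $\Delta$ to prove that a mixed norm tail condition similar to $\B$ is
necessary, and he proves a testing theorem for positive dyadic operators built from
$|\Delta|$. In his setting the tail condition is not sufficient, and he gives Cantor type
examples that separate the signed and the positive operators.

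Section 2 collects notation and known results. Section 3 reduces the norm of a positive
kernel to its norm on separated sets. The upper and lower bounds in Theorem \ref{T:main}
occupy Sections 4 and 5. Theorems \ref{T:pos}, \ref{T:Ainf} and \ref{T:ex} are proved in
Sections 6, 7 and 8.

\section{Background and Notation}

\subsection{Cubes and Kernels}
Cubes are half-open, with sides parallel to the axes, and $AQ$ is the concentric dilate
of $Q$. For a kernel $D$, we write $\|D\|$ for the norm of
$f\mapsto\int D(\cdot,y)f(y)\,d\sigma(y)$ from $L^p(\sigma)$ to $L^q(\omega)$, and
\[
\|D\|_*:=\big\|\,\|D(x,y)\|_{L^{p'}(d\sigma(y))}\big\|_{L^q(d\omega(x))}.
\]
By H\"older's inequality, $\|D\|\le\|D\|_*$. Interchanging $(\sigma,p)$ with
$(\omega,q')$ preserves $N$, $N^+$ and the order of the two exponents, and it swaps $\B$
with $\B^*$. This is what we mean below by \emph{symmetry}.

In proving Theorem \ref{T:main} we may assume that
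\begin{equation}\label{E:bdd}
\text{$\sigma,\omega$ are finite with bounded support, and each $b_i$ is bounded.}
\end{equation}
Indeed, restrict both measures to bounded sets $X_k\uparrow\R^n$ of finite measure on
which the $b_i$ are bounded. This does not increase $N$, and the corresponding values of
$N^+$, $\B$, $\B^*$ increase to the original ones.

\subsection{Dyadic Grids}
We use the $3^n$ grids
\begin{equation}\label{E:grids}
\D=\big\{2^k([0,1)^n+j+(-1)^kt):k\in\Z,\ j\in\Z^n\big\},\qquad
t\in\{0,\tfrac13,\tfrac23\}^n .
\end{equation}
The $r$th ancestor of $Q\in\D$ is $Q^{(r)}$. We write $\avg{f}^\sigma_Q$ for the
$\sigma$-average of $f$ on $Q$ and $M_\sigma$ for the associated dyadic maximal operator,
which is bounded on $L^p(\sigma)$. Terms in which a measure in a denominator vanishes are
omitted. For $r\ge4$, call $Q$ \emph{$r$-good} if
$\operatorname{dist}(Q,\R^n\setminus Q^{(r)})\ge2^r\ell(Q)/12$. The following is a
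two-scale form of the one-third trick, as in \cite{HLP}.

\begin{lm}\label{L:grid}
If $r\ge4$ and $x\ne y$, one of the grids \eqref{E:grids} contains an $r$-good cube
$Q\ni x,y$ with $6|x-y|<\ell(Q)\le12|x-y|$. Consequently,
\begin{equation}\label{E:dyadic}
|x-y|^{-s}\simeq\sum_\D\sum_{Q\in\D}\ell(Q)^{-s}\one_Q(x)\one_Q(y).
\end{equation}
\end{lm}

\begin{proof}
Choose $k$ with $6|x-y|<2^k\le12|x-y|$. On the line, the endpoints of the three grids at
a scale $2^l$ are distinct points of $2^l\Z/3$. So a given point is closer than $2^l/6$
to an endpoint for at most one grid. In each coordinate, the two scales $l=k$ and $l=k+r$
therefore exclude at most two of the three shifts. For the remaining shifts, the cube
$Q\ni x$ of side $2^k$ contains $y$, and its distance to the complement of $Q^{(r)}$ is
at least $2^{k+r}/6-2^k\ge2^{k+r}/12$. This gives $\lesssim$ in \eqref{E:dyadic}. The
reverse inequality is a geometric series.
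\end{proof}

\subsection{$A_\infty$ Weights}
If $v\in A_\infty$, then $v$ is doubling, and there are $c,C,\delta>0$ such that for all
cubes $Q$ and sets $E\subseteq Q$,
\begin{equation}\label{E:Ainf}
v(E)\le C\Big(\frac{|E|}{|Q|}\Big)^\delta v(Q),\qquad\text{and}\qquad
v(E)\ge c\,v(Q)\ \text{ if }|E|\ge\tfrac12|Q|.
\end{equation}

\subsection{Positive Dyadic Operators}
Fix a grid $\D$. The boxes $\wh Q$ belong to a dyadic grid in $\R^{n+1}$. Let $u,v$ be
locally finite measures on $\R^{n+1}$ and let $\tau_Q\ge0$. If $p\le q$, put
\[
[\tau;u,v]_{p,q}:=\sup_{R\in\D}u(\wh R)^{-1/p}
\Big\|\sum_{Q\subseteq R}\tau_Qu(\wh Q)\one_{\wh Q}\Big\|_{L^q(v)} .
\]
If $q<p$, put
\[
[\tau;u,v]_{p,q}:=\bigg\|\sum_{Q\in\D}\tau_Qv(\wh Q)
\Big(\frac1{v(\wh Q)}\sum_{P\subseteq Q}\tau_Pu(\wh P)v(\wh P)\Big)^{q-1}
\one_{\wh Q}\bigg\|_{L^{p/(p-q)}(u)}^{1/q}.
\]
In both cases, define
\begin{equation}\label{E:T}
\cT_\D(\tau;u,v):=[\tau;u,v]_{p,q}+[\tau;v,u]_{q',p'} .
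\end{equation}
The next result is due to Lacey, Sawyer and Uriarte-Tuero \cite{LSU} for $p\le q$ and to
Tanaka \cite{Tan} for $q<p$. Both cases are stated, and reproved, in \cite{HHL}.

\begin{thm}\label{T:LSUT}
For $1<p,q<\infty$, the norm of
$f\mapsto\sum_Q\tau_Q\big(\int_{\wh Q}f\,du\big)\one_{\wh Q}$ from $L^p(u)$ to $L^q(v)$
is comparable to $\cT_\D(\tau;u,v)$, with constants independent of $\tau,u,v$.
\end{thm}

We now construct the measures in \eqref{E:oscmeas}. Suppose
$b\in L^{mq}_{\rm loc}(\omega)$, and let
\[
V(Q):=\inf_{c\in\C}\int_Q|b-c|^{mq}\,d\omega .
\]
Then $V(Q)\ge\sum_{Q'}V(Q')$, where $Q'$ runs over the children of $Q$. Let $\omega_b$
give mass $V(Q)-\sum_{Q'}V(Q')$ to the point $(x_Q,\ell(Q)/2)$, for each $Q\in\D$. This
point lies in $\wh P$ exactly when $P\supseteq Q$. Dyadic step functions are dense in
$L^{mq}(Q,\omega)$, so the sum of $V$ over the $k$th generation of subcubes of $Q$ tends
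to zero. Telescoping gives $\omega_b(\wh Q)=V(Q)$. The measure $\sigma_b$ is defined
symmetrically.

\section{Reduction to Separated Sets}

For a kernel $D\ge0$ and $A\ge2$, let
\[
\cO_A(D):=\sup_Q\max\big\{\|D\one_{Q\times(AQ)^c}\|,\ \|D\one_{(AQ)^c\times Q}\|\big\}.
\]
The hypothesis $p<q$ enters the proof of Theorem \ref{T:main} only through the following
lemma.

\begin{lm}\label{L:sep}
Let $1<p<q<\infty$, let $\sigma,\omega$ be finite measures, and let $D\ge0$ be a Borel
kernel vanishing on the diagonal. Then $\|D\|\le C(n,p,q,A)\,\cO_A(D)$.
\end{lm}

\begin{proof}
Write $\cO=\cO_A(D)$. By monotone convergence we may assume that $D$ is bounded and that
$D(x,y)=0$ when $|x-y|\le\eps$, for some $\eps>0$. In particular $\|D\|<\infty$.

Let $0<\delta\le1$. Divide a cube $Q$ into $\lceil A/\delta\rceil^n$ congruent cubes $P$.
Each satisfies $AP\subseteq(1+\delta)Q$. Hence
\begin{equation}\label{E:thin}
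\|D\one_{Q\times((1+\delta)Q)^c}\|+\|D\one_{((1+\delta)Q)^c\times Q}\|
\le C_{\delta}\,\cO,
\end{equation}
where $C_\delta=2\lceil A/\delta\rceil^n$.

Fix $f,g\ge0$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(\omega)}=1$, and let
$\Lambda:=\iint Dfg\,d\sigma\,d\omega$. Put $\theta:=1/p+1/q'>1$, and consider the
probability measure
\[
d\eta:=\frac1{p\theta}f^p\,d\sigma+\frac1{q'\theta}g^{q'}d\omega .
\]
By the arithmetic--geometric mean inequality,
$\|f\one_E\|_{L^p(\sigma)}\|g\one_E\|_{L^{q'}(\omega)}\le\eta(E)^\theta$. So the part of
$\Lambda$ coming from $E\times E$ is at most $\|D\|\eta(E)^\theta$. For any cubes
$Q'\subseteq Q''$, the space $\R^n\times\R^n$ is covered by the four sets
\begin{equation}\label{E:cover}
Q''\times Q'',\qquad (Q')^c\times(Q')^c,\qquad Q'\times(Q'')^c,\qquad (Q'')^c\times Q'.
\end{equation}

Let $\gamma:=4^{-n}/2$. Among the cubes with $\eta(Q)\ge\gamma$ and side length
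$2^k\eps/(2\sqrt n)$, where $k\ge0$ is an integer, choose $Q$ with $k$ minimal.

If $k=0$, then $D$ vanishes on $2Q\times2Q$. Using \eqref{E:cover} with $Q'=Q$ and
$Q''=2Q$, we get
\[
\Lambda\le(1-\gamma)^\theta\|D\|+C_1\cO .
\]

If $k\ge1$, then $2Q$ is a union of $4^n$ cubes of $\eta$-measure less than $\gamma$, so
$\eta(2Q)\le1/2$. Let $J$ be a positive integer and $Q_j:=(1+j/J)Q$. For some
$0\le j<J$ we have $\eta(Q_{j+1}\setminus Q_j)\le1/J$. Also
$t:=\eta(Q_j)\in[\gamma,1/2]$ and $(1+\frac1{2J})Q_j\subseteq Q_{j+1}$. Using
\eqref{E:cover} with $Q'=Q_j$ and $Q''=Q_{j+1}$, we get
\[
\Lambda\le\big((t+1/J)^\theta+(1-t)^\theta\big)\|D\|+C_{1/(2J)}\cO .
\]
Since $\theta>1$, the maximum of $t^\theta+(1-t)^\theta$ on $[\gamma,1/2]$ is less than
one. We can therefore fix $J=J(n,p,q)$ so that the coefficient of $\|D\|$ is uniformly
less than one.

In both cases $\Lambda\le\rho\|D\|+C\cO$ with $\rho=\rho(n,p,q)<1$. Take the supremum
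over $f,g$ and absorb $\rho\|D\|$.
\end{proof}

\section{Upper Bound}

Since $N\le N^+$, the upper bound in Theorem \ref{T:main} is contained in the next lemma.

\begin{lm}\label{L:upper}
If $1<p<q<\infty$ and \eqref{E:bdd} holds, then $N^+\lesssim\B+\B^*$.
\end{lm}

\begin{proof}
For $x\in Q$ and $y\notin2Q$ we have $|x-y|^{-s}\lesssim k_Q(y)$. Thus
\[
\big\||K|\one_{Q\times(2Q)^c}\big\|\lesssim\|\one_Q(x)\Delta(x,y)k_Q(y)\|_*\le\B .
\]
By symmetry, $\cO_2(|K|)\lesssim\B+\B^*$. Now apply Lemma \ref{L:sep}.
\end{proof}

\section{Lower Bound}

The proof of Theorem \ref{T:main} is completed by the following estimates.

\begin{lm}\label{L:lower}
If $1<p<q<\infty$ and \eqref{E:bdd} holds, then $\B+\B^*\lesssim N^+\lesssim N$.
\end{lm}

\begin{proof}
We begin with a standard fact about kernels of finite rank. Let $k$ be a bounded function
and $Q$ a cube, and put $D(x,y):=\one_Q(x)\Delta(x,y)k(y)$. We claim that
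\begin{equation}\label{E:rank}
\|D\|_*\le2^m\|D\| .
\end{equation}
Expanding the product $\Delta$ shows that all the functions $D(x,\cdot)$ lie in one
subspace of $L^{p'}(\sigma)$ of dimension at most $2^m$. By Auerbach's lemma and the
Hahn--Banach theorem, this subspace has a basis of unit vectors $e_i$ for which there are
unit vectors $f_j\in L^p(\sigma)$ with $\int e_if_j\,d\sigma=\delta_{ij}$. Then
\[
D(x,\cdot)=\sum_j\Big(\int D(x,y)f_j(y)\,d\sigma(y)\Big)e_j .
\]
Each coefficient has $L^q(\omega)$ norm at most $\|D\|$, which proves \eqref{E:rank}.

First take $k=k_Q$. For $x\in Q$ and every $y$ we have
$|x-y|\le\sqrt n\,(\ell(Q)+|y-x_Q|)$. Since $\Delta$ vanishes on the diagonal,
$|D|\lesssim|K|$ everywhere. So \eqref{E:rank} gives $\B\lesssim N^+$, and symmetry gives
$\B^*\lesssim N^+$.

Next let $A\ge4\sqrt n$ and take $k(y)=|x_Q-y|^{-s}\one_{(AQ)^c}(y)$. The mean value
theorem gives
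\begin{equation}\label{E:freeze}
\big|K\one_{Q\times(AQ)^c}-D\big|\le C(n,\alpha)A^{-1}|D| .
\end{equation}
The kernel $K\one_{Q\times(AQ)^c}$ is bounded and the measures are finite, so its norm is
at most $N$. By \eqref{E:rank} and \eqref{E:freeze},
\[
\|D\|_*\le2^m\|D\|\le2^mN+2^mC(n,\alpha)A^{-1}\|D\|_* .
\]
Here $\|D\|_*<\infty$ by \eqref{E:bdd}. Fixing $A=A(n,\alpha,m)$ large, we obtain
$\|D\|_*\lesssim N$. Using \eqref{E:freeze} again,
\[
\big\||K|\one_{Q\times(AQ)^c}\big\|\lesssim\|D\|_*\lesssim N .
\]
By symmetry $\cO_A(|K|)\lesssim N$, and Lemma \ref{L:sep} gives $N^+\lesssim N$.
\end{proof}

\section{The Positive Commutator for All Exponents}

In the rest of the paper $\Delta(x,y)=(b(x)-b(y))^m$. This section proves Theorem
\ref{T:pos}.

Suppose first that $N^+<\infty$. Choose a bounded set $E$ with $\sigma(E)>0$ on which
$|b|\le k$. On any ball, $\int_E|K(x,y)|\,d\sigma(y)$ is at least a constant times
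$|b(x)|^m$ wherever $|b(x)|>2k$. So $b\in L^{mq}_{\rm loc}(\omega)$, and by symmetry
$b\in L^{mp'}_{\rm loc}(\sigma)$. We assume this integrability from now on.

Fix a grid $\D$ and coefficients $\tau_Q\ge0$. For $f,g\ge0$, let
\[
\Lambda(f,g):=\sum_{Q\in\D}\tau_Q\iint_{Q\times Q}|b(x)-b(y)|^mf(y)g(x)\,
d\sigma(y)\,d\omega(x).
\]
Let $\|\Lambda\|$ be its norm on $L^p(\sigma)\times L^{q'}(\omega)$. Let $N_0,N_1,N_2$ be
the norms of the operator in Theorem \ref{T:LSUT} with the data
$(\tau w;\sigma,\omega)$, $(\tau;\sigma,\omega_b)$ and $(\tau;\sigma_b,\omega)$. By
\eqref{E:dyadic} and Theorem \ref{T:LSUT}, Theorem \ref{T:pos} follows from the next
lemma with $\tau=\kappa$.

\begin{lm}
We have $\|\Lambda\|\simeq N_0+N_1+N_2$, with constants depending only on $m,p,q$.
\end{lm}

\begin{proof}
By monotone convergence we may assume that only finitely many $\tau_Q$ are nonzero, and
we may discard the cubes with $\sigma(Q)\omega(Q)=0$. Fix $0\le f\in L^p(\sigma)$, and
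put
\[
a_Q:=\tau_Q\int_Qf\,d\sigma,\qquad U(Q):=\sum_{P\supseteq Q}a_P,\qquad
\F_t:=\{Q:U(Q^{(1)})\le t<U(Q)\}.
\]
For $t>0$, the family $\F_t$ consists of the maximal cubes with $U(Q)>t$. The set where
$\sum a_Q\one_{\wh Q}>t$ is the disjoint union of the boxes $\wh F$, $F\in\F_t$. Hence
\[
\mathcal E:=\Big\|\sum_Qa_Q\one_{\wh Q}\Big\|_{L^q(\omega_b)}^q
=q\int_0^\infty t^{q-1}\sum_{F\in\F_t}V(F)\,dt
=\sum_Q\big(U(Q)^q-U(Q^{(1)})^q\big)V(Q).
\]
As $\sum_{F\in\F_t}V(F)$ is nonincreasing in $t$, this gives
\begin{equation}\label{E:energy}
\sum_Qa_QU(Q)^{q-1}V(Q)\le\mathcal E\lesssim
\sum_{j\in\Z}2^{jq}\sum_{F\in\F_{2^j}}V(F).
\end{equation}

\emph{Lower bound.} We have
$\sum_Q\tau_Qw_Q\int_Qf\,d\sigma\int_Qg\,d\omega\le\Lambda(M_\sigma f,M_\omega g)$, so
$N_0\lesssim\|\Lambda\|$.

For $a_Q>0$, let $c_Q$ be the mean of $b$ on $Q$ with respect to $f\,d\sigma$. Put
$\psi_t:=\sum_{Q\in\F_t}|b-c_Q|^m\one_Q$. By Jensen's inequality,
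\[
\int_0^\infty\psi_t(x)\,dt=\sum_Qa_Q|b(x)-c_Q|^m\one_Q(x)
\le\sum_Q\tau_Q\one_Q(x)\int_Q|b(x)-b(y)|^mf(y)\,d\sigma(y).
\]
The $L^q(\omega)$ norm of the right side is at most $\|\Lambda\|\|f\|_{L^p(\sigma)}$. If
$F\in\F_{2^j}$ and $t\le2^j$, then $F$ lies in a single cube of $\F_t$. So Jensen's
inequality in $t$ gives a constant $c$ with
$\int_{2^{j-1}}^{2^j}\psi_t\,dt\ge2^{j-1}|b-c|^m$ on $F$. Therefore
\[
\sum_j2^{(j-1)q}\sum_{F\in\F_{2^j}}V(F)
\le\sum_j\Big\|\int_{2^{j-1}}^{2^j}\psi_t\,dt\Big\|_{L^q(\omega)}^q
\le\Big\|\int_0^\infty\psi_t\,dt\Big\|_{L^q(\omega)}^q .
\]
By \eqref{E:energy}, $N_1\lesssim\|\Lambda\|$. By symmetry, $N_2\lesssim\|\Lambda\|$.

\emph{Upper bound.} Let $\beta_Q:=\avg{b}^\omega_Q$, $\beta_Q^*:=\avg{b}_Q^\sigma$ and
$\phi_Q:=|b-\beta_Q|^m\one_Q$. Jensen's inequality gives
\[
|\beta_Q-\beta_Q^*|^m\le w_Q,\qquad \avg{\phi_Q}_Q^\omega\le2^mw_Q,\qquad
\int\phi_Q^q\,d\omega\le2^{mq}V(Q).
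\]
On $Q\times Q$ we thus have
\[
|b(x)-b(y)|^m\lesssim|b(x)-\beta_Q|^m+w_Q+|b(y)-\beta_Q^*|^m .
\]
The middle term is controlled by $N_0$, and the outer two are symmetric. It remains to
show that $X:=\sum_Qa_Q\phi_Q$ satisfies
$\|X\|_{L^q(\omega)}\lesssim(N_0+N_1)\|f\|_{L^p(\sigma)}$. This is an inequality of
Rosenthal type (compare \cite{Bur}), and we prove it directly.

If $P\supseteq Q$, then $|\beta_Q-\beta_P|^m\le\avg{\phi_P}^\omega_Q$. So
$\phi_P\lesssim\phi_Q+\avg{\phi_P}_Q^\omega$ on $Q$. Summing over $P$,
\[
\sum_{P\supseteq Q}a_P\phi_P\lesssim U(Q)\phi_Q+\avg{X}_Q^\omega\qquad\text{on }Q.
\]
Insert this into the elementary inequality
$X^q\le q\sum_Qa_Q\phi_Q\big(\sum_{P\supseteq Q}a_P\phi_P\big)^{q-1}$ and integrate. With
\eqref{E:energy}, we obtain
\begin{align*}
\|X\|_{L^q(\omega)}^q
&\lesssim\sum_Qa_QU(Q)^{q-1}V(Q)
+\sum_Qa_Qw_Q\,\omega(Q)\big(\avg{X}_Q^\omega\big)^{q-1}\\
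&\le\mathcal E+\int\Big(\sum_Qa_Qw_Q\one_Q\Big)(M_\omega X)^{q-1}d\omega\\
&\lesssim N_1^q\|f\|_{L^p(\sigma)}^q+N_0\|f\|_{L^p(\sigma)}\|X\|_{L^q(\omega)}^{q-1}.
\end{align*}
Since $X$ is a finite sum of functions in $L^q(\omega)$, the claim follows.
\end{proof}

\section{Lower Bound for $A_\infty$ Weights}

We now prove Theorem \ref{T:Ainf}. By Theorem \ref{T:main} we may assume $q\le p$, and we
may assume $N<\infty$. Constants may depend on the $A_\infty$ constants of
$\sigma,\omega$.

\subsection{Test Functions}
Let $X_k:=\{x:|x|+|b(x)|+\sigma(x)+\omega(x)\le k\}$, and let $T_k$ be the operator with
kernel $K\one_{X_k\times X_k}$. By Young's inequality its bilinear form converges
absolutely on $L^p(\sigma)\times L^{q'}(\omega)$, so $T_k$ has norm at most $N$. If $m$
is even, monotone convergence gives $N^+\le N$. From now on $m$ is odd.

Put $T^\flat h:=\liminf_k|T_kh|$. It equals $|\int K(x,y)h(y)\,d\sigma(y)|$ at almost
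every $x$ for which the integrand is integrable or has constant sign. For independent
random signs $\epsilon_i$ we have $\max_i|z_i|\le\mathbb E|\sum_i\epsilon_iz_i|$. Together
with Fatou's lemma, this gives, for finitely many $h_i\ge0$,
\begin{equation}\label{E:signs}
\big\|\max_iT^\flat h_i\big\|_{L^q(\omega)}\le N\Big\|\sum_ih_i\Big\|_{L^p(\sigma)} .
\end{equation}

Let $c_Q$ be a median of $b$ on $Q$ with respect to Lebesgue measure. The sets
$E_Q^\pm:=\{y\in Q:\pm(b(y)-c_Q)\ge0\}$ have measure at least $|Q|/2$. For each $x\in Q$,
on one of these sets $b(x)-b(y)$ has constant sign and modulus at least $|b(x)-c_Q|$. By
\eqref{E:Ainf},
\begin{equation}\label{E:median}
\ell(Q)^{-s}\sigma(Q)|b-c_Q|^m\lesssim\max_\pm T^\flat\one_{E_Q^\pm}
\qquad\text{a.e. on }Q.
\end{equation}
Hence $\|(b-c_Q)^m\one_Q\|_{L^q(\omega)}\,\sigma(Q)^{1/p'}\lesssim\ell(Q)^sN$, and the
symmetric bound holds too. In particular $b\in L^{mp'}_{\rm loc}(\sigma)$.

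Fix $\eps>0$. Let $B_R$ be the ball of radius $R$ about the origin, and let $\Phi(R)$ be
the norm of the kernel $|K(x,y)|\one_{\{|x-y|>\eps\}}$ restricted to $B_R\times B_R$. The
two bounds just obtained, applied to a cube of side $2R$ containing $B_R$, give
\begin{equation}\label{E:growth}
\Phi(R)\lesssim(R/\eps)^sN .
\end{equation}

\begin{lm}\label{L:rec}
There are constants $C,C_1>1$ and $C_r$, all independent of $\eps$ and $R$, such that for
every integer $r$ with $2^r\ge24\sqrt n$,
\[
\Phi(R)\le C_rN+C2^{-r}\Phi(C_1R).
\]
Only $C_r$ depends on $r$.
\end{lm}

This implies the theorem. Choose $r$ with $C2^{-r}C_1^s\le1/2$ and iterate. By
\eqref{E:growth} the remainder tends to zero, so $\Phi(R)\le2C_rN$. Then let
$R\to\infty$ and $\eps\to0$.

\subsection{Reduction to a Maximal Function}
We start the proof of Lemma \ref{L:rec}. Implied constants are now independent of $r$,
$R$ and $\eps$.

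In each grid there are at most $2^n$ cubes $Q_0$ that meet $B_R$ and have
$24R<\ell(Q_0)\le48R$. Fix one, and let $\G$ be the finite family of its $r$-good dyadic
subcubes with side length greater than $\eps$. Let $f\ge0$ be supported in $Q_0$ with
$\|f\|_{L^p(\sigma)}=1$, and put $a_Q:=\ell(Q)^{-s}\int_Qf\,d\sigma$ for all $Q\in\D$. By
Lemma \ref{L:grid}, the inequality $|\Delta(x,y)|\lesssim|b(x)-c_Q|^m+|b(y)-c_Q|^m$, and
symmetry, it is enough to prove
\begin{equation}\label{E:goal}
\|X\|_{L^q(\omega)}\lesssim C_rN+2^{-r}\Phi(C_1R),\qquad
X:=\sum_{Q\in\G}a_Q|b-c_Q|^m\one_Q .
\end{equation}

Let $U(Q):=\sum_{P\supseteq Q}a_P$ and $\Psi:=\sum_{Q}a_Q\one_Q$, both sums being over
the whole grid. We have
\begin{equation}\label{E:U}
U(Q)\le(1+2^s)U(Q^{(1)}),\qquad \int_Q\Psi\,dx\lesssim U(Q)|Q| .
\end{equation}
The first inequality holds because $a_Q\le2^sa_{Q^{(1)}}$. The second holds because
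$\sum_{P\subsetneq Q}a_P|P|=\sum_{i\ge1}2^{-i\alpha}a_Q|Q|$.

Say that a family $\cS\subseteq\G$ is \emph{lacunary} if $U(Q)\ge2U(P)$ whenever
$Q\subsetneq P$ are in $\cS$. For such a family, $v\in\{\sigma,\omega\}$, $1<t<\infty$ and
$h\ge0$,
\begin{equation}\label{E:Carl}
\Big\|\sum_{Q\in\cS}\big(\inf_Qh\big)\one_Q\Big\|_{L^t(v)}\lesssim\|h\|_{L^t(v)} .
\end{equation}
Indeed, the $k$th generation of $\cS$ below $P\in\cS$ lies in
$P\cap\{\Psi\ge2^kU(P)\}$. By \eqref{E:U} and \eqref{E:Ainf}, this set has $v$-measure
$\lesssim2^{-\delta k}v(P)$. So $\sum_{Q\in\cS,\,Q\subseteq P}v(Q)\lesssim v(P)$. The
dyadic Carleson embedding theorem then gives
$\sum_{Q\in\cS}\avg{h}^v_Q\avg{g}^v_Qv(Q)\lesssim\|h\|_{L^t(v)}\|g\|_{L^{t'}(v)}$, and
\eqref{E:Carl} follows by duality.

We claim that
\begin{equation}\label{E:XZ}
\|X\|_{L^q(\omega)}\lesssim\|Z\|_{L^q(\omega)},\qquad
Z:=\max_{Q\in\G}U(Q)|b-c_Q|^m\one_Q .
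\end{equation}
Construct a lacunary family $\cS$ as follows. Start with the maximal cubes of $\G$. Below
each selected cube $S$, select the maximal $Q\in\G$ with $U(Q)\ge2U(S)$. Fix $x$, and let
$S_0\supsetneq\dots\supsetneq S_J$ be the selected cubes containing $x$. Put
$z_l:=\inf_{S_l}Z$ for $l\le J$, and $z_{J+1}:=Z(x)$.

Consider the cubes $Q\in\G$ containing $x$ whose smallest selected ancestor, possibly $Q$
itself, is $S_i$. They satisfy $U(S_i)\le U(Q)<2U(S_i)$, so their coefficients $a_Q$ sum
to at most $2U(S_i)$. If $i<J$, comparing $c_Q$ and $c_{S_{i+1}}$ with the values of $b$
on $S_{i+1}$ gives
\[
|c_Q-c_{S_{i+1}}|\le2\big(z_{i+1}/U(S_i)\big)^{1/m}.
\]
This applies in particular to $Q=S_i$. If $i=J$, then
$|b(x)-c_Q|\le(z_{J+1}/U(S_J))^{1/m}$. We telescope along the $S_l$ and use
$U(S_l)\ge2^{l-i}U(S_i)$ to get
\[
U(S_i)|b(x)-c_Q|^m\le\Big(2\sum_{l=i}^J2^{(i-l)/m}z_{l+1}^{1/m}\Big)^m
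\lesssim\sum_{l=i}^J2^{(i-l)/m}z_{l+1}.
\]
Summing over $i$ gives $X\lesssim Z+\sum_{S\in\cS}(\inf_SZ)\one_S$. Now \eqref{E:XZ}
follows from \eqref{E:Carl}.

It remains to estimate $Z$. Call $Q\in\G$ \emph{fast} if $U(Q)\ge2U(Q^{(r)})$, and
\emph{slow} otherwise.

\subsection{Fast Cubes}
If $Q$ is fast, the doubling property of $\sigma$ gives
\[
U(Q)\le2\sum_{i<r}a_{Q^{(i)}}\le2r\,\ell(Q)^{-s}\int_{Q^{(r)}}f\,d\sigma
\le C_r\,\ell(Q)^{-s}\sigma(Q)\inf_QM_\sigma f .
\]
Let $h_Q^\pm:=(\inf_QM_\sigma f)\one_{E_Q^\pm}$. By \eqref{E:median},
$U(Q)|b-c_Q|^m\lesssim C_r\max_\pm T^\flat h_Q^\pm$ almost everywhere on $Q$. Sorting the
fast cubes by $\log_2\ell(Q)$ modulo $r$ splits them into $r$ lacunary families. So
\eqref{E:Carl} gives $\|\sum_{Q,\pm}h_Q^\pm\|_{L^p(\sigma)}\lesssim r$. By
\eqref{E:signs}, the fast cubes contribute at most $C_rN$ to $\|Z\|_{L^q(\omega)}$, after
enlarging $C_r$.

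\subsection{Slow Cubes}
Let $L=L(n,\alpha)$ be a large integer, and define
\[
f_j:=\one_{\{2^{j-2L}<\Psi\le2^j\}}\,M_\sigma f,\qquad\text{so that}\qquad
\sum_jf_j\le2L\,M_\sigma f .
\]
Given a slow cube $Q$, choose $j=j(Q)$ with $2^j<U(Q^{(r)})\le2^{j+1}$. Then
$U(Q)<2^{j+2}$, and $f_j$ vanishes on $Q^{(r)}$. Also $2^{j+2}>a_{Q_0}$, while
$\Psi\lesssim2^{-is}a_{Q_0}$ outside $Q_0^{(i)}$. It follows that $Q_0$ and the support
of $f_j$ lie in $B_{C_1R}$, for some $C_1=C_1(n,\alpha)$.

We next show that
\begin{equation}\label{E:mass}
\int|x_Q-y|^{-s}f_j(y)\,d\sigma(y)\gtrsim U(Q).
\end{equation}
Let $\mathcal P$ be the set of ancestors $P$ of $Q$ with $2^{j-2L}<U(P)\le2^{j-L}$. By
the first part of \eqref{E:U}, the smallest ancestor with $U(P)\le2^{j-L}$ has
$U(P)>2^{j-L}/(1+2^s)$. So, if $2^L\ge2(1+2^s)$,
\[
\sum_{P\in\mathcal P}a_P\ge\frac{2^{j-L}}{1+2^s}-2^{j-2L}\gtrsim2^j .
\]
On each $P\in\mathcal P$ we have $\Psi>2^{j-2L}$. By the second part of \eqref{E:U},
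$|P\cap\{\Psi>2^j\}|\le|P|/2$ if $L$ is large. Since $M_\sigma f\ge\avg{f}_P^\sigma$ on
$P$, \eqref{E:Ainf} gives $\int_Pf_j\,d\sigma\gtrsim\int_Pf\,d\sigma$. Finally,
$\sum_{P\in\mathcal P}\ell(P)^{-s}\one_P(y)\lesssim|x_Q-y|^{-s}$. These three facts prove
\eqref{E:mass}.

Consider the polynomial
\[
\Pi(z):=\int(z-b(y))^m|x_Q-y|^{-s}f_j(y)\,d\sigma(y).
\]
The integral converges because $b\in L^{mp'}_{\rm loc}(\sigma)$ and $f_j$ has bounded
support away from $Q$. As $m$ is odd, $\Pi$ has a real zero $z_Q$, and
$t^m-u^m\ge2^{1-m}(t-u)^m$ for real $t\ge u$. So \eqref{E:mass} gives
\[
|\Pi(z)|\gtrsim U(Q)|z-z_Q|^m\qquad(z\in\R).
\]
Since $Q$ is $r$-good, for $x\in Q$ and $y\notin Q^{(r)}$ we have $|x-y|>\eps$ and
\[
\big||x-y|^{-s}-|x_Q-y|^{-s}\big|\lesssim2^{-r}|x-y|^{-s}.
\]
Let $H$ be the image of $M_\sigma f$ under the operator whose norm is $\Phi(C_1R)$. Then
$|\Pi(b)|\lesssim T^\flat f_j+2^{-r}H$ almost everywhere on $Q$. Hence
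\[
U(Q)|b-z_Q|^m\lesssim\zeta\quad\text{a.e. on }Q,\qquad
\zeta:=\max_{Q'\text{ slow}}T^\flat f_{j(Q')}+2^{-r}H .
\]
On one of the sets $E_Q^\pm$ we have $|b-z_Q|\ge|c_Q-z_Q|$. Averaging over that set and
using \eqref{E:Ainf}, we get $U(Q)|c_Q-z_Q|^m\lesssim\avg{\zeta}_Q^\omega$. Therefore
\[
U(Q)|b-c_Q|^m\lesssim M_\omega\zeta\qquad\text{a.e. on }Q.
\]
Apply \eqref{E:signs} to the $f_j$ that occur, each taken once. This gives
$\|M_\omega\zeta\|_{L^q(\omega)}\lesssim N+2^{-r}\Phi(C_1R)$. Together with the bound for
the fast cubes and \eqref{E:XZ}, it proves \eqref{E:goal}. This establishes Lemma
\ref{L:rec} and Theorem \ref{T:Ainf}. \qed

\section{Counterexamples}

Both parts of Theorem \ref{T:ex} assert that one quantity can be finite while another is
infinite. In (a) the first is $N$ and the second is $N^+$. In (b) the first is the sum of
the two testing constants and the second is $N$.

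It is enough to make the ratio of the second quantity to the first arbitrarily large,
using bounded, compactly supported weights and $|b|\le1$. To see this, take a sequence of
such examples $(\sigma_i,\omega_i,b_i)$. Multiplying $\omega_i$ by $c>0$ multiplies all
the quantities by $c^{1/q}$. So we may assume that the first is at most $2^{-i}$ and the
second is at least $i$. Translate the examples so far apart that, for $i\ne j$, the
kernel $2^m|x-y|^{-s}$ has norm at most $2^{-i-j}$ from $L^p(\sigma_i)$ to
$L^q(\omega_j)$. Let $\sigma=\sum\sigma_i$ and $\omega=\sum\omega_i$. Let $b=b_i$ on the
supports of $\sigma_i$ and $\omega_i$, and $b=0$ elsewhere. The first quantity is then
finite by the triangle inequality, and the second is infinite.

\subsection{Proof of Theorem \ref{T:ex}(a)}
Fix a large integer $J$ and a small $\rho>0$. For $e\in\{\pm1\}^J$, put
\[
x_e:=\Big(\sum_{k=1}^Je_k\rho^k,0,\dots,0\Big),\qquad
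b_e:=\sum_{k=1}^Je_k(2\rho^s)^{k/m}.
\]
Let $\sigma=\omega$ spread mass $2^{-J}$ uniformly over a small cube about each $x_e$,
and let $b=b_e$ on that cube. Let the cubes shrink, and then let $\rho\to0$. The kernel
$K$ vanishes when $x$ and $y$ are in the same cube. On the product of the cubes indexed
by $e\ne e'$, it converges uniformly to $2^{m-s}2^ke_k$, where $k$ is the first index
with $e_k\ne e'_k$. Here we used that $m$ is odd.

So, up to the factor $2^{m-s}$, $N$ converges to the norm of the operator
\[
Sf=\sum_{k=1}^Je_k(2\mathbb E_{k-1}f-\mathbb E_kf)
=\sum_{k=1}^Je_k\mathbb E_{k-1}f-\sum_{k=1}^Je_k(\mathbb E_kf-\mathbb E_{k-1}f)
\]
on the probability space $\{\pm1\}^J$, where $\mathbb E_k$ is the conditional expectation
given $e_1,\dots,e_k$. Likewise, $N^+$ converges to the norm of the operator obtained by
taking the modulus of the kernel of $S$.

That positive operator and its adjoint both map $1$ to $J$. So its norm from $L^p$ to
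$L^q$ is at least $J$, and $S$ has norm at most $J$ on $L^1$ and on $L^\infty$. The
functions $e_k\mathbb E_{k-1}f$ are orthogonal, and so are the differences
$\mathbb E_kf-\mathbb E_{k-1}f$. With the Cauchy--Schwarz inequality for the second sum,
this gives $\|S\|_{L^2\to L^2}\le2\sqrt J$. By interpolation, and since $q\le p$,
\[
\|S\|_{L^p\to L^q}\le\|S\|_{L^p\to L^p}=o(J)\qquad(J\to\infty).
\]
Thus $N^+/N$ can be made arbitrarily large. \qed

\subsection{Proof of Theorem \ref{T:ex}(b)}
Choose disjoint cubes $P_1,\dots,P_J$ in the unit ball, and cubes
$R_j\subseteq\{2^j<|x|<2^{j+1}\}$ for $1\le j\le J$. Let $\sigma$ spread mass $2^{ip'}$
uniformly over $P_i$, and let $\omega$ spread mass $2^{jsq}$ uniformly over $R_j$. Put
$b=2^{-i/m}$ on $P_i$, and $b=0$ elsewhere.

On the product of the supports, $K$ has constant sign and
$|K(x,y)|\simeq|x|^{-s}b(y)^m$. Since
\[
\big\||x|^{-s}\big\|_{L^q(\omega)}\simeq J^{1/q},\qquad
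\|b^m\|_{L^{p'}(\sigma)}=J^{1/p'},
\]
we have $N\simeq J^{1/q+1/p'}$. On the other hand, for every Borel set $E$,
\[
\int_Eb^m\,d\sigma\le\sum_{i\in\Z}2^{-i}\min\{\sigma(E),2^{ip'}\}\lesssim\sigma(E)^{1/p}.
\]
In the same way, $\int_E|x|^{-s}\,d\omega\lesssim\omega(E)^{1/q'}$. So the two testing
constants are $O(J^{1/q})$ and $O(J^{1/p'})$, and the ratio of $N$ to their sum tends to
infinity with $J$. \qed

\begin{thebibliography}{99}

\bibitem{AMR} N. Accomazzo, J. C. Mart\'inez-Perales and I. P. Rivera-R\'ios,
\emph{On Bloom type estimates for iterated commutators of fractional integrals},
arXiv:1712.06923.

\bibitem{Blo} S. Bloom, \emph{A commutator theorem and weighted BMO},
Trans. Amer. Math. Soc. \textbf{292} (1985), 103--122.

\bibitem{Bur} D. L. Burkholder, \emph{Distribution function inequalities for
martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CI} R. Cardenas and J. Isralowitz, \emph{Two matrix weighted inequalities for
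commutators with fractional integral operators}, arXiv:2101.12082.

\bibitem{Cha} S. Chanillo, \emph{A note on commutators},
Indiana Univ. Math. J. \textbf{31} (1982), 7--16.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Cru} D. Cruz-Uribe, \emph{Two weight norm inequalities for fractional integral
operators and commutators}, arXiv:1412.4157.

\bibitem{CM} D. Cruz-Uribe and K. Moen, \emph{Sharp norm inequalities for commutators of
classical operators}, Publ. Mat. \textbf{56} (2012), 147--190.

\bibitem{GK} M. Gabidzashvili and V. Kokilashvili, \emph{Two weight weak type
inequalities for fractional-type integrals}, preprint, Math. Inst. Czechoslovak Acad.
Sci., Prague, 1989.

\bibitem{HHL} T. S. H\"anninen, T. P. Hyt\"onen and K. Li, \emph{Two-weight $L^p$-$L^q$
bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$},
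arXiv:1412.2593.

\bibitem{HLS} T. S. H\"anninen, E. Lorist and J. Sinko, \emph{Weighted
$L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting},
arXiv:2303.14855.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight
setting}, arXiv:1506.05747.

\bibitem{HRS} I. Holmes, R. Rahm and S. Spencer, \emph{Two-weight inequalities for
commutators with fractional integral operators}, arXiv:1510.05331.

\bibitem{Hyt} T. P. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with
applications to the Jacobian operator}, arXiv:1804.11167.

\bibitem{HLP} T. P. Hyt\"onen, M. T. Lacey and C. P\'erez, \emph{Sharp weighted bounds
for the $q$-variation of singular integrals},
Bull. Lond. Math. Soc. \textbf{45} (2013), 529--540.

\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, \emph{Fractional Bloom boundedness
and compactness of commutators}, arXiv:2207.01385.

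\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, \emph{Two weight
inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{Commutators of
singular integrals revisited}, arXiv:1709.04724.

\bibitem{Saw} E. T. Sawyer, \emph{A characterization of two weight norm inequalities for
fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{Tan} H. Tanaka, \emph{A characterization of two-weight trace inequalities for
positive dyadic operators in the upper triangle case},
Potential Anal. \textbf{41} (2014), 487--499.

\bibitem{WZ} D. Wang and Q. Zhang, \emph{Properties and applications of
Lorentz--Muckenhoupt classes}, arXiv:2608.17918.

\bibitem{WW} Y. Wen and H. Wu, \emph{Bump conditions and two-weight inequalities for
commutators of fractional integrals}, arXiv:2107.03314.

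\bibitem{Wu} Y. Wu, \emph{Two-sided sparse testing estimates for mixed commutators of
Riesz transforms}, arXiv:2612.26274.

\end{thebibliography}

\end{document}
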